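\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hypothesis}{Hypothesis}
\newtheorem{mtheorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}

\title[Approximation for sums of two squares and a power]{A short proof of Gundlach's approximation theorem for sums of two squares and a power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gundlach showed under Schinzel's hypothesis (H) that, for odd $k$, finitely many explicit Azumaya algebras control the approximation of the variable $z$ in integral solutions of $x^2+y^2+z^k=m$. We give a simpler proof. The factorization of $m-Z^k$ is read off from the coefficients of its divisors, without Capelli's theorem. The Brauer--Manin conditions become congruences modulo~$4$, after which hypothesis (H) applies directly.
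\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k\geq2$ and $m\neq0$ be integers. This paper is about the integral solutions of
\begin{equation}\label{eq}
x^2+y^2+z^k=m.
\end{equation}

Jagy and Kaplansky found in \cite{JK} that for $k=9$ infinitely many $m$ are not represented, although no congruence excludes them. Dietmann and Elsholtz exhibited failures of strong approximation for general $k$ in \cite{DE}.

Colliot-Th\'el\`ene and Xu developed the Brauer--Manin obstruction for integral points in \cite{CTX}. Gundlach applied it to \eqref{eq} in \cite{Gu}, using one Azumaya algebra for each way of writing $k=ab$ and $m=n^a$. We reprove the four theorems of his introduction and keep their numbers. The first says that the algebras do obstruct.

\begin{mtheorem}\label{m1}
Let $m=n^k$, where either $k\geq3$ is odd and $n\equiv1\bmod4$, or $k$ is even and $n>0$. Then \eqref{eq} has a Brauer--Manin obstruction to strong approximation away from $\infty$.
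\end{mtheorem}
\begin{proof}
See Section~\ref{failure}.
\end{proof}

The second is the main theorem, and our purpose is to simplify its proof.

\begin{mtheorem}\label{m2}
Assume Schinzel's hypothesis (H) and let $k\geq3$ be odd. Let $(x_v,y_v,z_v)_v\in\prod_v\Z_v^3$ be a solution of \eqref{eq} which is orthogonal to all the Azumaya algebras of Section~\ref{construction}. Then for every finite set $S$ of primes and every integer $h\geq0$ there is a solution $(x,y,z)\in\Z^3$ with $z\equiv z_p\bmod p^h$ for all $p\in S$.
\end{mtheorem}
\begin{proof}
See Theorem~\ref{main}.
\end{proof}

The other two are applications of the main theorem.

\begin{mtheorem}\label{m3}
Assume hypothesis (H). If $k$ is an odd prime, then \eqref{eq} has an integral solution for every $m$.
\end{mtheorem}
\begin{proof}
See Corollary~\ref{nopower}.
\end{proof}

Write $r_p(N):=N/p^{v_p(N)}$. Call $m$ \emph{$(a,b)$-exceptional} if $m=n^a$ with $n\equiv6\bmod8$ and no prime $p\equiv3\bmod4$ has the following property:
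\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
v_p(n)\text{ is an odd multiple of }b,\text{ and}\\
r_p(n)^{a-1}+r_p(n)^{a-2}Z^b+\dots+Z^{(a-1)b}\text{ has a root modulo }p.
\end{gathered}
\end{equation}

\begin{mtheorem}\label{m4}
Let $k=ab$ with primes $a,b\equiv1\bmod4$. If $m$ is $(a,b)$-exceptional or $(b,a)$-exceptional, then \eqref{eq} has no integral solution. Otherwise it has one, provided that hypothesis (H) holds.
\end{mtheorem}
\begin{proof}
See the end of Section~\ref{hasse}.
\end{proof}

As in \cite{Gu}, the proof of Theorem~\ref{m2} follows the method of Colliot-Th\'el\`ene and Sansuc \cite{CTS}: one makes each irreducible factor of $m-Z^k$ prime up to a controlled constant. Mitankin later treated more general equations $N_{K/\Q}(w)=P(z)$, with $K$ quadratic, in \cite{Mi}. His theorem assumes orthogonality to one algebra for each irreducible factor of $P$. That route to Theorem~\ref{m2} therefore still requires the factorization of $m-Z^k$.

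We simplify both halves of Gundlach's argument.

The first half is the factorization. In \cite[Lemmas 5.1 and 5.2]{Gu} it rests on Capelli's irreducibility criterion over cyclotomic fields, a degree computation, and a case distinction which uses the classification of the roots of unity in these fields. We replace all of this by one observation: if $Z^j$ occurs in a rational divisor of $m-Z^k$, then the real number $m^{j/k}$ is rational (Lemma~\ref{coeff}). Only the irreducibility of the cyclotomic polynomials over $\Q$ remains to be quoted. The observation extends Abel's classical argument with the constant term of a divisor of $Z^p-m$ to all coefficients. It uses the classical fact that real radicals of odd order in a cyclotomic field are rational (cf.\ \cite{Sch}), which we prove on the way.

The second half is the search for prime values. In \cite[Lemma 5.3 and Theorem 5.4]{Gu} a version of (H) for progressions is derived, and the resulting primes are then compared with the local points to find their classes modulo $4$. We replace the local points by a single integer at the outset. The usual linear substitution (cf.\ \cite[Section 4]{CTSD} and \cite[Lemma 5.3]{Gu}) then gives polynomials \emph{all} of whose values are $1$ modulo $4$, so no local condition is left to check once (H) has been applied.

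The proof of the main theorem uses only Sections~\ref{prelim}, \ref{azumaya} and~\ref{fulfillment}. Sections~\ref{failure} and~\ref{hasse} condense local computations from \cite{Gu}, and we claim no novelty for them.

\section{Preliminaries}\label{prelim}

The letter $p$ denotes a prime and $v$ a place of $\Q$, with $\Z_\infty:=\R$. Let $\chi_v(N):=(N,-1)_v\in\{\pm1\}$ be the Hilbert symbol. It equals $1$ exactly when $N\in\Q_v^\times$ is a sum of two squares in $\Q_v$. By \cite[III.1, Theorem 1]{Se}, $\chi_\infty$ is the sign, and
\[
\chi_2(N)\equiv r_2(N)\bmod4,\qquad \chi_p(N)\equiv p^{v_p(N)}\bmod4\quad(p\neq2).
\]
In particular, each $\chi_v$ is multiplicative and locally constant.

Let $S$ be a finite set of primes containing $2$. For a nonzero integer $N$ put
\[
N_S:=\prod_{p\in S}p^{v_p(N)},\qquad N^*:=N/N_S.
\]
Both are multiplicative in $N$. Since odd squares are $1$ modulo $4$, multiplying the formulas above gives
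\begin{equation}\label{mod4}
\prod_{p\in S}\chi_p(N)\equiv N^*\bmod4.
\end{equation}
Taking $S$ large shows that $\prod_p\chi_p(N)=1$ for $N>0$.

We will use the two-square theorem: a positive integer is a sum of two integral squares if every prime $p\equiv3\bmod4$ occurs in it to an even power. Schinzel's hypothesis is taken in the same form as in \cite{Gu}.

\begin{hypothesis}[H]
Suppose that $g_1,\dots,g_s\in\Z[T]$ are irreducible over $\Q$, that their leading coefficients are positive, and that no prime divides $g_1(t)\cdots g_s(t)$ for all $t\in\Z$. Then $g_1(t),\dots,g_s(t)$ are all prime numbers for some $t\in\Z$.
\end{hypothesis}

The next lemma is not needed for the main theorem.

\begin{lemma}\label{localsquares}
If $0\neq N\in\Z_p$ and $\chi_p(N)=1$, then $N=x^2+y^2$ with $x,y\in\Z_p$.
\end{lemma}
\begin{proof}
If $p\equiv1\bmod4$, take $x=(N+1)/2$ and $y=(N-1)/(2\sqrt{-1})$. Otherwise $-1$ is not a square modulo $p^2$, so every solution in $\Q_p^2$ is integral.
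\end{proof}

\section{Azumaya algebras}\label{azumaya}

We recall the algebras of \cite[Section 3.1]{Gu} and prove the properties that we need.

\subsection{Construction}\label{construction}

Let $\X$ be the affine scheme over $\Z$ defined by \eqref{eq}, and put $F(Z):=m-Z^k$. A \emph{binomial divisor} of $F$ is a polynomial
\[
B=n-Z^b,\qquad\text{where }k=ab,\quad m=n^a,\quad a,b,n\in\Z,\quad a,b>0.
\]
For even $k$ we also require $n>0$. The cofactor
\[
C:=F/B=n^{a-1}+n^{a-2}Z^b+\dots+Z^{(a-1)b}
\]
satisfies
\begin{equation}\label{coprime}
C\equiv an^{a-1}\bmod B\quad\text{in }\Z[Z].
\end{equation}
Thus $B$ and $C$ have no common zero on $\X_\Q$, and their product is $x^2+y^2$ there. Gundlach's algebra $A_B$ is the quaternion algebra $(B,-1)$ where $B\neq0$, and $(C,-1)$ where $C\neq0$.

We only use its local invariants. At $P=(x,y,z)\in\X(\Z_v)$ the invariant is $0$ or $1/2$ according as
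\[
\eps_{B,v}(P):=\begin{cases}\chi_v(B(z))&\text{if }B(z)\neq0,\\ \chi_v(C(z))&\text{if }C(z)\neq0\end{cases}
\]
is $1$ or $-1$. The two expressions agree when both apply, because $\chi_v(x^2+y^2)=1$. A family $(P_v)_v$ is \emph{orthogonal} to $A_B$ if $\prod_v\eps_{B,v}(P_v)=1$.

Give $\X(\Z_p)$ the coarsest topology for which the coordinate $z$ is continuous, and give $\prod_p\X(\Z_p)$ the product topology. By its definition, $\eps_{B,p}$ is locally constant in this topology.

\subsection{Local invariants}

\begin{lemma}\label{basic}
Let $B=n-Z^b$ be a binomial divisor.
\begin{enumerate}[a)]
\item At each real point, $B(z)>0$ or $C(z)>0$. Hence $\eps_{B,\infty}=1$.
\item If $p\nmid2km$, then $\eps_{B,p}=1$ on $\X(\Z_p)$.
\item For every $p$, the points with $F(z)\neq0$ are dense in $\X(\Z_p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Since $a$ is odd or $n>0$, the inequality $z^{ab}\leq n^a$ gives $B(z)\geq0$. If $B(z)=0$, then $C(z)=an^{a-1}>0$.

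b) By \eqref{coprime}, one of $B(z)$ and $C(z)$ is a $p$-adic unit.

c) Suppose that $z^k=m$. For large $j$, Hensel's lemma gives $k$-th roots $\eta_j\in\Z_p$ of $1-p^{2j}/m$ with $\eta_j\to1$. Take the points $(p^j,0,\eta_jz)$.
\end{proof}

By a), the real component has no effect on orthogonality. It is not being approximated either, so we drop it and put
\[
L_B:=\Big\{(P_p)_p\in\prod_p\X(\Z_p)\;\Big|\;\prod_p\eps_{B,p}(P_p)=1\Big\},\qquad L:=\bigcap_BL_B.
\]

\begin{lemma}\label{easy}
We have $\overline{\X(\Z)}\subseteq L$.
\end{lemma}
\begin{proof}
Each $L_B$ is closed by Lemma~\ref{basic}\,b) and local constancy. It contains $\X(\Z)$ by Lemma~\ref{basic}\,a), since $\prod_p\chi_p(N)=1$ for every positive integer $N$.
\end{proof}

\section{Failure of strong approximation}\label{failure}

\begin{proof}[Proof of Theorem~\ref{m1}]
Take $B=n-Z$. In both cases $r_2(n^k)\equiv1\bmod4$, so $\chi_2$ is $1$ on $F(0)=n^k$ and on $F(2n)=(1-2^k)n^k$. By Lemma~\ref{localsquares}, $\X(\Z_2)$ has a point with $z=0$ and a point with $z=2n$. As $B(0)=n$ and $B(2n)=-n$, one of them has $\eps_{B,2}=-\chi_2(kn^{k-1})$.

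Complete this point by $(0,0,n)$ at every odd $p$, where $\eps_{B,p}=\chi_p(kn^{k-1})$. Since $kn^{k-1}>0$, the resulting family lies outside $L_B$, hence outside $\overline{\X(\Z)}$. So strong approximation fails already for the variable $z$.
\end{proof}

\section{Fulfillment of strong approximation}\label{fulfillment}

In this section $k$ is odd and $\alpha$ is the real $k$-th root of $m$. The integers $j$ with $\alpha^j\in\Q$ form a group $b\Z$, with $b>0$, which contains $k$. Put $a:=k/b$ and $n:=\alpha^b$. Then $n^a=m$, so $n$ is an integer.

\begin{lemma}\label{coeff}
Every divisor of $F$ in $\Q[Z]$ is a polynomial in $Z^b$.
\end{lemma}
\begin{proof}
Scale the divisor to have constant term $1$. It then has the form
\[
\sum_jc_jZ^j=\prod_\zeta(1-\zeta Z/\alpha),
\]
where $\zeta$ runs over some $k$-th roots of unity. Hence the real number $s:=c_j\alpha^j$ lies in the $k$-th cyclotomic field, and $s^k=c_j^km^j$ is rational. Every automorphism $\sigma$ of this field commutes with complex conjugation, so $\sigma(s)$ is real and has the same $k$-th power as $s$. Since $k$ is odd, $\sigma(s)=s$. Thus $s\in\Q$, which means that $c_j=0$ or $b\mid j$.
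\end{proof}

Let $\Phi_d$ be the $d$-th cyclotomic polynomial. For the positive divisors $d$ of $a$ define $f_d\in\Z[Z]$ by
\[
f_1:=n-Z^b,\qquad f_d:=n^{\varphi(d)}\Phi_d(Z^b/n)\quad(d>1).
\]
Each $f_d(-Z)$ is monic, because $b$ is odd and $\varphi(d)$ is even for $d\geq3$. The products
\begin{equation}\label{factor}
B_d:=\prod_{e\mid d}f_e=n^d-Z^{bd}\qquad(d\mid a)
\end{equation}
are binomial divisors of $F$, and $B_a=F$.

\begin{corollary}\label{irred}
Each $f_d$ is irreducible over $\Q$.
\end{corollary}
\begin{proof}
By Lemma~\ref{coeff}, a proper factorization of $f_d$ would take place in $\Q[Z^b]$. It would therefore give a proper factorization of $\Phi_d$, which is irreducible over $\Q$.
\end{proof}

\begin{theorem}[cf.\ Theorem~\ref{m2}]\label{main}
Under hypothesis (H), we have $\overline{\X(\Z)}=L$.
\end{theorem}
\begin{proof}
One inclusion is Lemma~\ref{easy}. For the other, take $(x_p,y_p,z_p)_p\in L$, a finite set $S$ of primes and $h\geq0$. Enlarge $S$ to contain the primes dividing $2km$. By Lemma~\ref{basic}\,c) and local constancy, we may assume that $F(z_p)\neq0$ for $p\in S$.

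By the Chinese remainder theorem, choose an integer $c$ so close to $z_p$ for each $p\in S$ that $c\equiv z_p\bmod p^h$, $F(c)\neq0$ and
\[
\chi_p(B_d(c))=\chi_p(B_d(z_p))\qquad\text{for all }d\mid a.
\]
For $d=a$ this says that $\chi_p(F(c))=1$ for $p\in S$. Hence $u:=F(c)_S$ is a sum of two squares. For every $d$, orthogonality and Lemma~\ref{basic}\,b) give $\prod_{p\in S}\chi_p(B_d(c))=1$. By \eqref{mod4}, this means that $B_d(c)^*\equiv1\bmod4$. Induction on $d$ in \eqref{factor} yields
\begin{equation}\label{one}
f_d(c)^*\equiv1\bmod4\qquad\text{for all }d\mid a.
\end{equation}

Now put
\[
M:=4u\prod_{p\in S}p^h,\qquad g_d(T):=\frac{f_d(c-MT)}{f_d(c)_S},
\]
so that
\begin{equation}\label{product}
F(c-MT)=u\prod_{d\mid a}g_d(T).
\end{equation}
The $g_d$ have positive leading coefficients, and they are irreducible by Corollary~\ref{irred}. As $4f_d(c)_S$ divides $M$ and $g_d(0)=f_d(c)^*$, congruence \eqref{one} shows that
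\[
g_d\in1+4\Z[T].
\]
Their product has no fixed prime divisor. Indeed, a prime $p\in S$ does not divide $\prod_dg_d(0)=F(c)^*$. For $p\notin S$ we can solve $Mt\equiv c\bmod p$, and then $F(c-Mt)\equiv m\not\equiv0\bmod p$.

By (H), there is an integer $t$ for which every $g_d(t)$ is prime, and these primes are $1$ modulo $4$. Put $z:=c-Mt$. By \eqref{product} and the two-square theorem, $m-z^k$ is a sum of two squares. Moreover $z\equiv c\equiv z_p\bmod p^h$ for all $p\in S$.
\end{proof}

\section{The integral Hasse principle}\label{hasse}

Let $k\geq3$ be odd. By Theorem~\ref{main}, it remains to decide whether $L$ is empty. We use Lemma~\ref{localsquares} throughout to specify local points by their $z$-coordinates. The letters $a,b,n$ again refer to an arbitrary binomial divisor $B=n-Z^b$.

\begin{lemma}\label{signs}
The set $\X(\Z_p)$ is nonempty for every $p$. Moreover:
\begin{enumerate}[a)]
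\item If $p$ is odd or $n\not\equiv6\bmod8$, then $\eps_{B,p}$ takes the value $1$.
\item If $n\equiv6\bmod8$ and $a,b\geq3$, then $\eps_{B,2}=-1$ on $\X(\Z_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For odd $p$, one of $F(0)$ and $F(1)$ is a unit, and this gives a point with $\eps_{B,p}=1$.

Let $p=2$. An odd number is congruent modulo $8$ to its odd powers. So if $z$ is the odd one of $m-1$ and $m-2$, then $F(z)\equiv1$ or $2\bmod8$, and we get a point. For a), take $z=n-2$ if $n$ is odd, $z=-1$ if $4\mid n$, and $z=0$ if $n\equiv2\bmod8$. In each case $r_2(F(z))\equiv r_2(B(z))\equiv1\bmod4$.

In b), an even $z$ would give $r_2(F(z))\equiv(n/2)^a\equiv3\bmod4$, which is impossible. For odd $z$ we have $C(z)\equiv nz^{(a-2)b}+z^{(a-1)b}\equiv3\bmod4$.
\end{proof}

\begin{corollary}[cf.\ Theorem~\ref{m3}]\label{nopower}
Assume (H). If $m$ is not a $q$-th power for any prime $q\mid k$, then \eqref{eq} has an integral solution. If $k$ is prime, it has one for every $m$.
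\end{corollary}
\begin{proof}
In the first case the only binomial divisor is $F$, whose cofactor is $1$. Hence $L=\prod_p\X(\Z_p)\neq\emptyset$. For prime $k$ this leaves only the $k$-th powers $m$, and for these we take $x=y=0$.
\end{proof}

As in \cite{Gu}, this corollary uses (H) for a single polynomial only.

\begin{lemma}\label{minus}
Let $p\nmid2k$. Then $\eps_{B,p}$ takes the value $-1$ on $\X(\Z_p)$ if and only if $p\equiv3\bmod4$ and \eqref{star} holds.
\end{lemma}
\begin{proof}
We may assume that $p\equiv3\bmod4$, since otherwise $\chi_p$ is trivial. By Lemma~\ref{basic}\,c), the value $-1$ occurs exactly when $B(z)$ and $C(z)$ are nonzero and of odd valuation for some $z\in\Z_p$.

Put $s:=v_p(n)$. If $v_p(z^b)\neq s$, then $v_p(C(z))=(a-1)\min(s,v_p(z^b))$ is even. So we need only consider the case where $b\mid s$ and $z=p^{s/b}w$ with $w\in\Z_p$. Let $B_0$ and $C_0$ be formed like $B$ and $C$, with $r_p(n)$ in place of $n$. Then
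\[
B(z)=p^sB_0(w),\qquad C(z)=p^{(a-1)s}C_0(w).
\]
By the analogue of \eqref{coprime}, $p$ does not divide both $B_0(w)$ and $C_0(w)$.

If both valuations are odd, then $p\mid C_0(w)$. Hence $p\nmid B_0(w)$ and $s$ is odd, so \eqref{star} holds. Conversely, assume \eqref{star} and let $p\mid C_0(w)$. Then $w$ is a simple root of $B_0C_0=r_p(n)^a-Z^k$ modulo $p$. Replacing $w$ by $w+p$ if necessary, we get $v_p(C_0(w))=1$. The two valuations are now $s$ and $(a-1)s+1$, and both are odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{m4}]
No prime $p\equiv3\bmod4$ divides $k$, and $\chi_p$ is trivial for $p\equiv1\bmod4$. Suppose that $m=n^a$ is $(a,b)$-exceptional, and let $B=n-Z^b$. By Lemmas~\ref{signs} and~\ref{minus}, $\eps_{B,p}$ is identically $-1$ for $p=2$ and identically $1$ for odd $p$. So $L_B$, and with it $\X(\Z)$, is empty. The same argument applies with $a$ and $b$ exchanged.

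Now suppose that $m$ is exceptional in neither sense. The case of a $k$-th power is trivial. By Corollary~\ref{nopower} and symmetry, we may therefore assume that $m=n^a$ and that $m$ is not a $k$-th power. The binomial divisors are then $F$ and $B=n-Z^b$, so $L=L_B$. If $n\not\equiv6\bmod8$, choose local points with $\eps_{B,p}=1$ for all $p$. Otherwise choose the sign $-1$ at $2$ and at one prime $p\equiv3\bmod4$ satisfying \eqref{star}, and the sign $1$ elsewhere. Lemmas~\ref{signs} and~\ref{minus} permit these choices. Hence $L\neq\emptyset$, and Theorem~\ref{main} gives an integral solution.
\end{proof}

\end{document}
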